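\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\var}{var}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Quadratic irregularity of weighted complete intersections]
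{Quadratic irregularity of smooth Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ovcharenko's conjecture that the quadratic irregularity of a smooth
well formed Fano weighted complete intersection is at most its variance, and
find all cases of equality. We deduce it from a lower bound for the coindex by
the sum of the values of Euler's function at the degrees of the equations. No
value of Euler's function in this bound can be increased.
\end{abstract}

\maketitle

\section{Introduction}

Smooth Fano varieties are traditionally classified by their coindex, which is
$n+1-i$ for a variety of dimension~$n$ and Fano index~$i$. For a weighted
complete intersection, the coindex restricts the number of equations, and thus
makes explicit classification possible. Such varieties have been listed in
dimensions $4$ and $5$ in~\cite{PSbounds}, and in dimensions from $6$ to $10$
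in~\cite{Class}. Ovcharenko~\cite{Ovc} proposed a way to organize these lists
that does not depend on the dimension.

Let $X\subset\PP(a_0,\ldots,a_N)$ be a smooth well formed weighted complete
intersection of multidegree $(d_1,\ldots,d_k)$ and dimension $n=N-k\ge1$.
Assume that $X$ is not an intersection with a linear cone, so that
$a_i\ne d_j$ for all $i$ and~$j$. Put
\[
 i_X=\sum_{i=0}^N a_i-\sum_{j=1}^k d_j,\qquad
 \coind(X)=n+1-i_X=\sum_{j=1}^k(d_j-1)-\sum_{i=0}^N(a_i-1).
\]
The variety $X$ is Fano exactly when $i_X>0$. If in addition $n\ge2$, then
$i_X$ is its Fano index; see~\cite[Remark~1.15]{Ovc}.

\begin{definition}[{\cite[Definitions 1.4 and 1.16]{Ovc}}]
Suppose that $X$ is Fano and $n\ge2$. The \emph{variance} and the
\emph{quadratic irregularity} of~$X$ are the numbers
\[
 \var(X)=\coind(X)-k,\qquad s_2(X)=\#\{j\mid d_j>2\}.
\]
\end{definition}

Both numbers are preserved if one adds a variable of weight~$1$, or adds a
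quadric together with two such variables. These operations split the families
of smooth Fano weighted complete intersections into \emph{series} and
\emph{semi-series}. Each of them with positive variance is generated by a
single family, which has index~$1$ and no equations of degree~$2$
(see~\cite[Proposition~1.14]{Ovc}). The codimension of the generator equals its
quadratic irregularity. To list the generators of a given variance, one
therefore needs a bound for~$s_2$.

\begin{conjecture}[{\cite[Conjecture 1.18]{Ovc}}]\label{conj:main}
Let $X$ be a smooth well formed Fano weighted complete intersection which is
not an intersection with a linear cone. Then $s_2(X)\le\var(X)$.
\end{conjecture}

Several weaker statements were available. Chen, Chen and Chen~\cite{CCC}
showed that $k\le n$ for quasi-smooth Fano weighted complete intersections.
Przyjalkowski and Shramov~\cite[Theorem~1.1]{PScodim} proved that
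$\var(X)\ge0$, with equality only for intersections of quadrics, and described
the varieties of variance~$1$ and codimension at least~$2$. Ovcharenko obtained
the bound
\[
 s_2(X)\le3\var(X)-2
\]
for positive variance~\cite[Theorem~1.17]{Ovc}, and checked the conjecture for
variance at most~$4$ by classification~\cite[Remark~1.19]{Ovc}.

We derive Conjecture~\ref{conj:main} from an inequality which takes into
account the size of every degree and does not require $X$ to be Fano. Denote
Euler's function by~$\varphi$.

\begin{theorem}\label{thm:euler}
Let $X$ be a smooth well formed weighted complete intersection of multidegree
$(d_1,\ldots,d_k)$ which is not an intersection with a linear cone. Then
\begin{equation}\label{eq:euler}
 \varphi(d_1)+\ldots+\varphi(d_k)\le\coind(X).
\end{equation}
Moreover, every integer $d\ge2$ occurs among the degrees of some Fano variety
of this kind for which~\eqref{eq:euler} is an equality.
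\end{theorem}

The second assertion means that~\eqref{eq:euler} becomes false as soon as one
of the values $\varphi(d)$, $d\ge2$, is replaced by a larger number. The first
one gives the conjecture, because $\varphi(d)\ge2$ for $d>2$. We can also
describe the extremal varieties.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth well formed Fano weighted complete intersection of
dimension $n\ge2$ which is not an intersection with a linear cone. Then
\[
 s_2(X)\le\var(X).
\]
Equality holds if and only if, for some nonnegative integers $u$, $v$ and~$M$,
the variety $X$ has
\begin{enumerate}
\item[(i)] multidegree $(2^{(u)},3^{(v)})$ in $\PP(1^{(M)})$, or
\item[(ii)] multidegree $(3^{(u)},4^{(v)})$ in $\PP(1^{(M)},2^{(v)})$, or
\item[(iii)] multidegree $(4^{(u)},6^{(v)})$ in
$\PP(1^{(M)},2^{(u+v)},3^{(v)})$.
\end{enumerate}
Each of these families with $n\ge2$ and $i_X>0$ has a smooth well formed
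member.
\end{theorem}

\begin{remark}
In~\cite{Ovc} the variance of a Fano curve is defined to be~$0$. For such a
curve, inequality~\eqref{eq:euler} gives $2s_2(X)\le2-i_X\le1$, so $s_2(X)=0$.
Thus Conjecture~\ref{conj:main} holds in all dimensions.
\end{remark}

The bound in~\cite{Ovc} places the generators of variance~$r$ in dimensions at
most $4r-2$. Theorem~\ref{thm:main} gives the exact upper limit.

\begin{corollary}\label{cor:series}
The generator of a series or a semi-series of variance $r\ge1$ has codimension
at most~$r$ and dimension at most~$2r$. Exactly $2r+1$ of these generators have
dimension~$2r$.
\end{corollary}

For instance, all generators of variance~$5$ have dimension at most~$10$, and
hence lie in the range treated in~\cite{Class}.

Pizzato, Sano and Tasin~\cite{PST} proved that a Fano variety $X$ as above has
at least $k+1$ and at least $i_X$ weights equal to~$1$. Our argument also
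yields a sharp lower bound in terms of the dimension.

\begin{proposition}\label{prop:ones}
In the setting of Theorem~\ref{thm:main}, the number $M$ of weights equal
to~$1$ satisfies
\[
 M\ge\frac{n+1+i_X}{2}.
\]
Equality holds if and only if $X$ has multidegree $(6^{(k)})$ in
$\PP(1^{(M)},2^{(k)},3^{(k)})$.
\end{proposition}

Let us outline the proof of Theorem~\ref{thm:euler}, which is elementary. The
Hilbert series of~$X$, multiplied by $(1-t)^{n+1}$, is a product of cyclotomic
polynomials of total degree $\coind(X)$. This factorization has been applied to
effective non-vanishing in~\cite{Prz} and~\cite[\S3]{Yu}, and to positivity
questions in~\cite{GLY}. We show that every equation contributes its own
factor~$\Phi_{d_j}$. Such a factor could only be cancelled by weights divisible
by~$d_j$, and smoothness forces these weights to be balanced by degrees larger
than~$d_j$.

To attain equality, we need a variety for which no other factors are present.
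The polynomial $\Phi_d$ is a ratio of products of binomials $1-t^m$, but in
general its numerator contains binomials of degree less than~$d$. We cancel
them using polynomials $\Phi_{xp}$ with large primes~$p$, and then treat these
new polynomials in the same way. The process stops after finitely many steps.
If the primes are chosen in a suitable order, the resulting weights and degrees
define a smooth variety.

\medskip
The plan of the paper is the following. Section~\ref{sec:preliminaries}
contains a necessary and a sufficient condition for smoothness. In
\S\ref{sec:arithmetic}, we prove the arithmetic form of
Theorem~\ref{thm:euler}. The results stated above are deduced from it
in~\S\ref{sec:proofs}.

\subsection*{Conventions and notation}

All varieties are complex and have positive dimension. A collection may have
repeated entries, and $\#B$ is the number of entries of~$B$. The symbol
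$a^{(m)}$ stands for the number~$a$ repeated $m$ times. For a collection~$B$ of
positive integers, $\langle B\rangle$ is the set of linear combinations of its
entries with nonnegative integer coefficients. We denote the M\"obius function
by~$\mu$ and the $q$-th cyclotomic polynomial by~$\Phi_q$, with the convention
$\Phi_1(t)=1-t$. Thus
\begin{equation}\label{eq:cyclotomic}
 1-t^m=\prod_{q\mid m}\Phi_q(t),\qquad
 \Phi_m(t)=\prod_{l\mid m}\bigl(1-t^{m/l}\bigr)^{\mu(l)}.
\end{equation}

\section{Preliminaries}\label{sec:preliminaries}

General references for this section are~\cite{IF} and~\cite[\S2]{Ovc}.

Let $\PP=\PP(a_0,\ldots,a_N)$ be the weighted projective space whose
coordinates have degrees $a_0,\ldots,a_N$. A subvariety $X\subset\PP$ is a
\emph{weighted complete intersection} of multidegree $(d_1,\ldots,d_k)$ if some
regular sequence of forms of these degrees generates its ideal. One says that
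$\PP$ is \emph{well formed} if no prime divides $N$ of the weights. In this
case $X$ is called \emph{well formed} if $X\cap\Sing\PP$ has codimension at
least~$2$ in~$X$.

For a nonempty subcollection $B$ of the weights, let $\PP_B^\circ\subset\PP$
be the set of points whose nonzero coordinates are precisely those
corresponding to~$B$. It has dimension $\#B-1$. If $\PP$ is well formed, then
$\Sing\PP$ is the union of the strata $\PP_B^\circ$ with $\gcd(B)>1$;
see~\cite[5.15]{IF}. A smooth well formed weighted complete intersection does
not meet these strata, and this has the following consequence.

\begin{proposition}[{\cite[Proposition 2.2]{PSnef}}]\label{prop:necessary}
Let $X\subset\PP$ be a smooth well formed weighted complete intersection, and
let $B$ be a nonempty subcollection of its weights with $\gcd(B)>1$. Then at
least $\#B$ of the degrees of~$X$ belong to~$\langle B\rangle$.
\end{proposition}

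Conditions of this type go back to Friedlander and Halperin~\cite{FH}. Note
also that each degree of~$X$ is a sum of weights. So if $X$ is not an
intersection with a linear cone, then all its degrees are at least~$2$.

To construct examples, we use a standard consequence of Bertini's theorem; it
is also a special case of the criterion in~\cite[Proposition~3.1]{PST}.

\begin{lemma}\label{lem:sufficient}
Let $a_0,\ldots,a_N$ and $d_1,\ldots,d_k$ be positive integers with $N>k$ and
$a_0=a_1=1$. Suppose that every nonempty subcollection $B$ of
$(a_0,\ldots,a_N)$ has one of the following properties:
\begin{enumerate}
\item[(a)] at least $\#B$ of the numbers $d_j$ belong to $\langle B\rangle$;
\item[(b)] $\gcd(B)=1$, and all the numbers $d_j$ belong to
$\langle B\rangle$.
\end{enumerate}
Then general forms of degrees $d_1,\ldots,d_k$ define a smooth well formed
weighted complete intersection in $\PP=\PP(a_0,\ldots,a_N)$.
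\end{lemma}

\begin{proof}
The space $\PP$ is well formed, because two weights are equal to~$1$. If
$d_j\in\langle B\rangle$, then some monomial of degree~$d_j$ vanishes nowhere
on~$\PP_B^\circ$. Since $\dim\PP_B^\circ=\#B-1$, the general forms have no
common zero on a stratum satisfying~(a).

The strata satisfying~(b) make up a smooth open subset of~$\PP$, on which the
linear systems $|\OO(d_j)|$ have no base points. By Bertini's theorem, the zero
scheme $X$ of the forms is smooth of codimension~$k$, and it is disjoint
from~$\Sing\PP$. Hence the forms are a regular sequence. The affine cone they
define is Cohen--Macaulay, has dimension at least~$2$, and is smooth outside
the vertex. It is therefore normal and irreducible, so the forms generate the
ideal of~$X$.
\end{proof}

Observe that (b) holds whenever $B$ contains a weight equal to~$1$.

\section{Cyclotomic factors}\label{sec:arithmetic}

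In this section $A$ and $D$ are finite collections of positive integers, whose
entries are called weights and degrees, respectively. For $q\ge1$, let $m(q)$
be the number of degrees equal to~$q$, and set
\[
 f(q)=\#\{d\in D\mid q\text{ divides }d\}-\#\{a\in A\mid q\text{ divides }a\}.
\]
By~\eqref{eq:cyclotomic}, we have
\[
 \frac{\prod_{d\in D}(1-t^d)}{\prod_{a\in A}(1-t^a)}
 =\prod_{q\ge1}\Phi_q(t)^{f(q)}.
\]
Comparing the degrees of the two sides and using $f(1)=\#D-\#A$, we get
\begin{equation}\label{eq:coindex}
 \sum_{d\in D}(d-1)-\sum_{a\in A}(a-1)=\sum_{q\ge2}\varphi(q)f(q).
\end{equation}

The two assertions of Theorem~\ref{thm:euler} correspond to the next two
propositions.

\begin{proposition}\label{prop:multiplicity}
Suppose that no weight is equal to a degree, and that for every nonempty
subcollection $B\subset A$ with $\gcd(B)>1$ at least $\#B$ degrees belong
to~$\langle B\rangle$. Then
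\[
 f(q)\ge m(q)\quad\text{for all } q\ge2.
\]
\end{proposition}

\begin{proof}
Let $B$ consist of all weights divisible by~$q$. If $B$ is empty, the
inequality is clear. Otherwise, at least $\#B$ degrees belong
to~$\langle B\rangle$, and each of them is divisible by~$q$. None of them is a
weight, so each is a sum of two or more entries of~$B$ (possibly with
repetitions), and hence is at least~$2q$. Together with the $m(q)$ degrees
equal to~$q$, this gives $\#B+m(q)$ degrees divisible by~$q$.
\end{proof}

\begin{remark}
The hypothesis cannot be weakened to the regularity condition of~\cite{PST},
which says that $f(q)\ge0$ for all $q\ge2$. Take $A=(1,6,10,15)$ and
$D=(2,3,5,30)$. Then $f(30)=1$, and all other values of~$f$ vanish. Both sides
of~\eqref{eq:coindex} are equal to~$8$, while the values of~$\varphi$ at the
degrees add up to~$15$.
\end{remark}

\begin{proposition}\label{prop:extremal}
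For every integer $e\ge2$ there are collections $A$ and~$D$ with the following
properties.
\begin{enumerate}
\item[(1)] One has $e\in D$, all degrees are at least~$2$, and no weight is
equal to a degree.
\item[(2)] One has
\[
 \frac{\prod_{d\in D}(1-t^d)}{\prod_{a\in A}(1-t^a)}=\prod_{d\in D}\Phi_d(t).
\]
\item[(3)] For every subcollection $B\subset A$, at least $\#B$ degrees belong
to~$\langle B\rangle$.
\end{enumerate}
\end{proposition}

For the proof we need a rough form of the classical bound for the Frobenius
number.

\begin{lemma}\label{lem:frobenius}
Let $B$ be a nonempty collection of positive integers not exceeding~$L$. Then
$\langle B\rangle$ contains every multiple of $\gcd(B)$ which is at
least~$L^2$.
\end{lemma}

\begin{proof}
Let $z\ge L^2$ be such a multiple, and fix $b\in B$. The image of
$\langle B\rangle$ in $\ZZ/b\ZZ$ is the subgroup generated by $\gcd(B)$, so $z$
is congruent modulo~$b$ to a sum of entries of~$B$. Choose such a sum with as
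few terms as possible. Its partial sums are pairwise incongruent modulo~$b$.
Thus it has fewer than $b$ terms and is less than~$L^2$. Adding a multiple
of~$b$ to it, we obtain~$z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
We construct a rooted tree in which each vertex $v$ is labelled by a pair of
positive integers $(x_v,p_v)$. Given the label, put $d_v=x_vp_v$ and
\begin{align*}
 A_v&=\{d_v/l\ \mid\ l\text{ divides }x_v,\ \mu(l)=-1\},\\
 E_v&=\{d_v/l\ \mid\ l\text{ divides }x_v,\ \mu(l)=1,\ l>1\}.
\end{align*}
The second formula in~\eqref{eq:cyclotomic} then gives
\begin{equation}\label{eq:vertex}
 \Phi_{x_v}(t^{p_v})
 =\frac{(1-t^{d_v})\prod_{h\in E_v}(1-t^h)}{\prod_{a\in A_v}(1-t^a)}.
\end{equation}

The root has label $(e,1)$. The vertices are processed one at a time. When a
vertex~$v$ is processed, it receives one child~$u$ for every pair $(h,x)$ such
that $h\in E_v$ and $x$ is a positive divisor of~$h$, and we set $x_u=x$. The
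children of~$v$ are created in \emph{non-increasing order} of~$x_u$. At the
moment when $u$ is created, we choose a prime $p_u$ such that
\begin{equation}\label{eq:prime}
 p_u>d_w^{\,2}\quad\text{for every vertex $w$ created before $u$.}
\end{equation}
In particular, $p_u$ divides neither $d_v$ nor its divisor~$x_u$.

Let $\Omega(x)$ be the number of prime factors of~$x$, counted with
multiplicity. An element of~$E_v$ is obtained from $d_v$ by removing at least
two prime factors, so for a child $u$ of~$v$ we have
\[
 \Omega(x_u)\le\Omega(d_v)-2\le\Omega(x_v)-1.
\]
Hence the tree is finite. Let $D$ be the collection of all the numbers~$d_v$,
and let $A$ be the disjoint union of the sets~$A_v$.

We start with~(1). The degree of the root is~$e$, and $d_u\ge p_u\ge2$ for the
other vertices. If $u$ is not the root, then $p_u$ is the largest prime factor
of $d_u$ and of each element of~$A_u$. These primes are pairwise distinct and
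greater than~$e$. So an element of~$A_v$ could be equal to $d_w$ only for
$w=v$. This is impossible, since $A_v$ consists of proper divisors of~$d_v$.

Next we check~(2). If $u$ is not the root, then $p_u$ is a prime not
dividing~$x_u$, and therefore
\[
 \Phi_{d_u}(t)=\frac{\Phi_{x_u}(t^{p_u})}{\Phi_{x_u}(t)}.
\]
For the root~$v$, one has simply $\Phi_{d_v}(t)=\Phi_{x_v}(t^{p_v})$.
Furthermore, for any vertex~$v$,
\[
 \prod_{u\text{ child of }v}\Phi_{x_u}(t)
 =\prod_{h\in E_v}\prod_{x\mid h}\Phi_x(t)=\prod_{h\in E_v}(1-t^h).
\]
Multiplying over all vertices and applying~\eqref{eq:vertex}, we obtain
\[
 \prod_v\Phi_{d_v}(t)
 =\prod_v\frac{\Phi_{x_v}(t^{p_v})}{\prod_{h\in E_v}(1-t^h)}
 =\prod_v\frac{1-t^{d_v}}{\prod_{a\in A_v}(1-t^a)},
\]
which is~(2).

It remains to prove~(3). Let $B\subset A$, and write $B_v=B\cap A_v$. Call a
vertex $v$ \emph{occupied} if $B_v$ is nonempty. For such a vertex we have
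$d_v\in\langle B\rangle$, because the elements of $B_v$ divide~$d_v$. We claim
that an occupied vertex~$v$ has at least $\#B_v-1$ unoccupied children $u$ with
$d_u\in\langle B\rangle$. Different vertices have no children in common, so the
claim provides at least $\sum_v\#B_v=\#B$ degrees in~$\langle B\rangle$, as
required.

To prove the claim, let $B'$ be the union of $B_v$ and the sets $B_w$ for all
children $w$ of~$v$, and let $g=\gcd(B')$. Write the elements of $B_v$ in the
form $d_v/l$, and let $l_0$ be the least common multiple of the numbers $l$
that occur. Then $l_0$ is a squarefree divisor of~$x_v$ greater than~$1$, and
$g$ divides $\gcd(B_v)=d_v/l_0$. At least $\#B_v$ divisors $l$ of~$l_0$ satisfy
$\mu(l)=-1$, and the divisors with $\mu(l)=1$ are equally numerous. Discarding
$l=1$, we find at least $\#B_v-1$ elements $h\in E_v$ divisible by~$g$. The
pairs $(h,g)$ give at least $\#B_v-1$ children $u$ of~$v$ with $x_u=g$.

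Now let $w$ be an occupied child of~$v$. Then $g$ divides $(x_w/l)p_w$ for some
divisor $l>1$ of~$x_w$. Since $g$ divides~$d_v$, it is coprime to~$p_w$. Hence
$g$ divides $x_w/l$, and so $x_w>g$. It follows that a child $u$ with $x_u=g$
is unoccupied, and that it was created after all occupied children of~$v$.
By~\eqref{eq:prime}, the number $d_u=gp_u$ exceeds the square of every entry
of~$B'$. Lemma~\ref{lem:frobenius} shows that
$d_u\in\langle B'\rangle\subset\langle B\rangle$. This proves the claim.
\end{proof}

\begin{example}
For $e=30$, the root $v$ has $A_v=\{1,6,10,15\}$ and $E_v=\{2,3,5\}$. It has
six children, and there are no other vertices. The construction gives
\[
 A=(1,6,10,15,p_1,p_2,p_3),\qquad D=(30,5p_1,3p_2,2p_3,p_4,p_5,p_6),
\]
where $p_1,\ldots,p_6$ is a rapidly increasing sequence of primes.
\end{example}

\section{Proofs of Theorems~\ref{thm:euler} and~\ref{thm:main}}
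\label{sec:proofs}

For a weighted complete intersection~$X$, we use the notation $f(q)$ and $m(q)$
of~\S\ref{sec:arithmetic} with $A=(a_0,\ldots,a_N)$ and $D=(d_1,\ldots,d_k)$.
If $X$ is smooth, well formed and not an intersection with a linear cone, then
formula~\eqref{eq:coindex} and Propositions~\ref{prop:necessary}
and~\ref{prop:multiplicity} give
\begin{equation}\label{eq:basic}
 \coind(X)=\sum_{q\ge2}\varphi(q)f(q),\qquad
 f(q)\ge m(q)\ \text{ for } q\ge2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
All degrees of $X$ are at least~$2$, so by~\eqref{eq:basic} we have
\[
 \coind(X)\ge\sum_{q\ge2}\varphi(q)m(q)=\sum_{j=1}^k\varphi(d_j).
\]

For the second assertion, let $A$ and $D=(d_1,\ldots,d_k)$ be the collections
given by Proposition~\ref{prop:extremal} for $e=d$. The right hand side of the
identity in~(2) is a polynomial which does not vanish at $t=1$. Comparing the
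orders at $t=1$ and the degrees of the two sides, we see that
\[
 \#A=k,\qquad \sum_{j=1}^k d_j-\sum_{a\in A}a=\sum_{j=1}^k\varphi(d_j).
\]
Choose $n\ge2$ with $n\ge\sum_j\varphi(d_j)$, and add $n+1$ weights equal
to~$1$ to the collection~$A$. A subcollection containing one of the new weights
satisfies condition~(b) of Lemma~\ref{lem:sufficient}. Any other subcollection
satisfies~(a), by property~(3). Hence there is a smooth well formed weighted
complete intersection $X$ with these weights and degrees. It has dimension~$n$,
and by~(1) it is not an intersection with a linear cone. Finally,
$\coind(X)=\sum_j\varphi(d_j)\le n$, so $i_X>0$ and $X$ is Fano.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $k+s_2(X)=m(2)+2\sum_{q>2}m(q)$. Since $\varphi(2)=1$, subtracting this
from the first formula in~\eqref{eq:basic} gives
\begin{equation}\label{eq:defect}
 \var(X)-s_2(X)=\sum_{q\ge2}\varphi(q)\bigl(f(q)-m(q)\bigr)
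 +\sum_{q>2}\bigl(\varphi(q)-2\bigr)m(q).
\end{equation}
All terms on the right are nonnegative, which proves the inequality.

The solutions of $\varphi(q)=2$ are $3$, $4$ and~$6$. Thus equality holds if
and only if all degrees belong to $\{2,3,4,6\}$ and $f(q)=m(q)$ for every
$q\ge2$. Suppose that the degrees do belong to this set. For $q\ge4$, no degree
is a proper multiple of~$q$, so $f(q)=m(q)$ means that no weight is divisible
by~$q$. Together, these conditions say that all weights are at most~$3$. Let
$w_2$ and $w_3$ be the numbers of weights equal to $2$ and~$3$. The remaining
conditions $f(2)=m(2)$ and $f(3)=m(3)$ become
\[
 w_2=m(4)+m(6),\qquad w_3=m(6).
\]
No weight is equal to a degree, so $w_2m(2)=w_3m(3)=0$.

If $m(4)=m(6)=0$, we obtain case~(i). If $m(4)>0$ and $m(6)=0$, then $m(2)=0$,
and we obtain case~(ii). If $m(6)>0$, then $m(2)=m(3)=0$, and we obtain
case~(iii). Conversely, the weights and degrees in each of these cases satisfy
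all the conditions for equality.

To prove existence, we apply Lemma~\ref{lem:sufficient}. In cases (i) and~(ii)
one has $M\ge n+1$. In case~(iii) one has $i_X=M-2u-v$ and $n=M+v-1$, so
$2M\ge n+1+i_X\ge4$. Hence $M\ge2$ in all cases. It is enough to consider
subcollections $B$ without weights equal to~$1$, and in case~(i) there are
none. In case~(ii), such a $B$ consists of at most $v$ weights equal to~$2$,
and $\langle B\rangle$ contains the $v$ degrees equal to~$4$.

Consider case~(iii). If $B$ consists of weights equal to~$2$, then
$\#B\le u+v$, and all $u+v$ degrees belong to~$\langle B\rangle$. If $B$
consists of weights equal to~$3$, then $\#B\le v$, and the $v$ degrees equal
to~$6$ belong to~$\langle B\rangle$. So condition~(a) holds for these~$B$. If
$B$ contains both $2$ and~$3$, then condition~(b) holds.
\end{proof}

\begin{remark}
Formula~\eqref{eq:defect} also restricts the varieties which are close to the
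extremal ones. Since $\varphi(q)\ge4$ for $q\notin\{1,2,3,4,6\}$, at most
$\bigl(\var(X)-s_2(X)\bigr)/2$ degrees of~$X$ lie outside the set
$\{2,3,4,6\}$.
\end{remark}

We conclude with the two remaining statements from the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:series}]
By~\cite[Proposition~1.14]{Ovc}, the generators of variance $r\ge1$ are the
families of this variance with $i_X=1$ and $s_2(X)=k$. For such a family,
Theorem~\ref{thm:main} gives $k\le r$, and hence
\[
 n=\coind(X)=r+k\le2r.
\]
Equality holds exactly for the families of index~$1$ from
Theorem~\ref{thm:main} which have codimension~$r$ and no equations of
degree~$2$. These are the families (ii) and~(iii) with $u+v=r$, where $M$ is
determined by the condition $i_X=1$. There are $r+1$ families of each type, and
only the one of multidegree $(4^{(r)})$ is of both types.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ones}]
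By M\"obius inversion, for every $h\ge1$ we have
\begin{equation}\label{eq:inversion}
 m(h)-\#\{i\mid a_i=h\}=\sum_{l\ge1}\mu(l)f(lh).
\end{equation}
Take $h=1$. Since $m(1)=0$ and $f(1)=-(n+1)$, this gives
\[
 M=n+1-\sum_{q\ge2}\mu(q)f(q).
\]
For $q\ge2$ one has $2\mu(q)\le\varphi(q)$, with equality only for $q=6$.
Therefore, by~\eqref{eq:basic},
\[
 M\ge n+1-\frac{\coind(X)}{2}=\frac{n+1+i_X}{2}.
\]
Equality holds if and only if $f(q)=0$ for all $q\ge2$ other than~$6$. In this
case~\eqref{eq:inversion}, together with the fact that no weight is equal to a
degree, shows that the multidegree is $(6^{(k)})$ with $k=f(6)$, and that the
weights greater than~$1$ are $(2^{(k)},3^{(k)})$. Conversely, for these weights
and degrees $f(q)$ vanishes for all $q\ge2$ other than~$6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCC}
J.-J.~Chen, J.\,A.~Chen, M.~Chen,
\emph{On quasismooth weighted complete intersections},
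J. Algebraic Geom. \textbf{20} (2011), 239--262.

\bibitem{FH}
J.~Friedlander, S.~Halperin,
\emph{An arithmetic characterization of the rational homotopy groups of certain
spaces}, Invent. Math. \textbf{53} (1979), 117--133.

\bibitem{GLY}
M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez, A.~Yoshida,
\emph{Cyclotomic generating functions, empty weighted complete intersections
and positivity}, arXiv:2603.22226.

\bibitem{IF}
A.\,R.~Iano-Fletcher,
\emph{Working with weighted complete intersections},
in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note
Ser. \textbf{281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem{Ovc}
M.~Ovcharenko,
\emph{The classification of smooth well-formed Fano weighted complete
intersections}, arXiv:2006.05666.

\bibitem{PST}
M.~Pizzato, T.~Sano, L.~Tasin,
\emph{Effective nonvanishing for Fano weighted complete intersections},
Algebra Number Theory \textbf{11} (2017), 2369--2395.

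\bibitem{Prz}
V.~Przyjalkowski,
\emph{Hodge level and effective non-vanishing for smooth weighted complete
intersections}, arXiv:2609.11825.

\bibitem{PSbounds}
V.~Przyjalkowski, C.~Shramov,
\emph{Bounds for smooth Fano weighted complete intersections},
arXiv:1611.09556.

\bibitem{PScodim}
V.~Przyjalkowski, C.~Shramov,
\emph{Fano weighted complete intersections of large codimension},
Siberian Math. J. \textbf{61} (2020), 298--303.

\bibitem{PSnef}
V.~Przyjalkowski, C.~Shramov,
\emph{Existence of weak Landau--Ginzburg models for weighted complete
intersections}, arXiv:2610.38727.

\bibitem{Yu}
P.~Yu,
\emph{Effective non-vanishing for quasi-smooth weighted complete
intersections}, arXiv:2612.39030.

\bibitem{Class}
\emph{On the classification of smooth Fano weighted complete intersections},
preprint, arXiv:2612.36529.

\end{thebibliography}

\end{document}
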